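\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Credible Nash Bargaining on Arbitrary Networks:\\ Existence, Maximal Domain, and Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rong and Tang (2026) prove that every two-sided one-to-one market has a credible bargaining solution, and they characterize the solutions when all links generate unit surplus. We extend both results to arbitrary networks and surpluses, and to agents who trade on several links. If every suboptimal bundle can be improved by changing at most two links, a solution exists if and only if there is a competitive equilibrium in the market and in each submarket that lacks one essential link. In particular, every fully substitutable trading network has a solution. This domain of valuations is maximal. In one-to-one markets, the credible payoff vectors form the core of an explicitly constructed matching market.
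\end{abstract}

\newpage

\section{Introduction}

We consider finitely many agents who trade along the links of a network. Each link is a possible bilateral agreement, and each agent has a valuation over sets of her links. The network need not separate buyers from sellers, and an agent may sign several agreements. The model therefore covers assignment games, partnership formation, labor markets with multi-worker firms, and supply chains.

Competition in such a market usually confines each price to a range and leaves the rest to bargaining. For assignment games, \cite{RongTang26} propose that each matched pair use the Nash bargaining solution, with outside options taken from a stable outcome of the submarket in which their link is missing. A stable outcome that can be supported in this way on every matched link is a credible bargaining solution. Their Theorem 1 shows that the average of the buyer-optimal and seller-optimal stable payoffs is such a solution. Their Theorem 2 describes all solutions when every link has surplus one. They leave open the characterization for general surpluses and the structure of the solution set.

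We answer these questions, and we determine how far the existence theorem extends. Its original proof uses two features of assignment games: each side of the market has a best stable outcome, and each agent's highest stable payoff is her marginal contribution. Neither feature holds in general once the network has odd cycles or agents have several partners.

In one-to-one markets, bipartite or not, we use the definition of Rong and Tang unchanged. When agents may hold several links, we extend it as follows. The two ends of a link agree on an equilibrium of the submarket without that link, evaluate the link at the prices of that equilibrium, and share the resulting gain equally.

Our first main result is an existence theorem (Theorem \ref{thm:existence}). A valuation has the two-link improvement property if, at any prices, a feasible but suboptimal bundle can be improved by adding or dropping at most two links in total. For such valuations, a credible bargaining solution exists if and only if there is an equilibrium in the market and in each submarket obtained by removing an essential link, that is, a link used by every optimal allocation. These equilibria are required by the definition itself, so the theorem says that nothing else can obstruct existence. When equilibrium prices are bounded, one solution puts every price at the midpoint of its equilibrium range. In the fully substitutable trading networks of \cite{HKNOW13}, a solution always exists.

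Our second main result shows that this domain cannot be enlarged (Theorem \ref{thm:domain}). Any valuation without the property can be placed in a market that has all the required equilibria but no credible bargaining solution. The network can be taken to be a tree in which every other agent trades at most once.

Our third main result characterizes the solutions of one-to-one markets with arbitrary surpluses on arbitrary networks (Theorem \ref{thm:char}). Credibility amounts to an explicit payoff floor for each end of an essential link. The credible payoff vectors are therefore the stable payoff vectors of a larger matching market. This gives each agent's highest and lowest credible payoffs, a test for uniqueness, and a lattice structure in the bipartite case. Proposition \ref{prop:polyhedron} gives a polyhedral description on the whole domain.

Our study is closest to \cite{RongTang26}, and we use two of their ideas: the reduction to essential links, and the interpolation between the submarket outcomes that the two bargainers like best. For assignment games, the midpoint is the fair division point of \cite{Thompson81} (see also \citealp{NunezRafels02}), and the marginal-contribution formula is due to \cite{Demange82} and \cite{Leonard83}. We replace that formula with an identity for the price of a single link (Proposition \ref{prop:shift}).

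Other refinements of stability specify outside options differently. The balanced outcomes of \cite{Rochford84} and \cite{CookYamagishi92} hold the payoffs of all other agents fixed. \cite{KleinbergTardos08} show that these exist on any network that has a stable outcome; Example \ref{ex:paw} shows that credible solutions need more. \cite{CrawfordRochford86} derive outside options recursively from submarkets. \cite{AbreuManea26} refine the core of the assignment game through objections and rematchings, and also obtain a lattice. With several links per agent, our definition resembles the Nash-in-Nash solution (\citealp{HornWolinsky88}; \citealp{CGL19}). The difference is that other agreements are repriced after a breakdown rather than held fixed.

Section \ref{sec:prelim} sets up the model, Section \ref{sec:CBS} defines and illustrates the solution, and Section \ref{sec:results} contains the results. Section \ref{sec:concl} concludes.

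\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $N$ be a finite set of agents and $G$ a finite set of links. Each link joins two distinct agents, called its ends; parallel links are allowed. We write $G_i$ for the set of links of agent $i$, and we let $G_{-i}=G\setminus G_i$ and $G_{-e}=G\setminus\{e\}$.

Agent $i$ has a valuation $u_i:2^{G_i}\to\mathbb{R}\cup\{-\infty\}$ with $u_i(\emptyset)=0$. A bundle $A\subseteq G_i$ is feasible if $u_i(A)$ is finite. An agent has \textbf{unit capacity} if each of her feasible bundles has at most one link. The market is $(G,u)$. The submarket $(G_{-e},u)$ is obtained by restricting valuations to bundles without $e$.

A price vector $p$ specifies, for each link $e$ with ends $i$ and $j$, payments $p_{ie}=-p_{je}$, where $p_{ie}$ is what $i$ pays to $j$. By choosing one end of each link, we identify price vectors with points of $\mathbb{R}^G$. Let
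\[
U_i(A,p)=u_i(A)-\sum_{e\in A}p_{ie},\qquad V_i(p)=\max_{A\subseteq G_i}U_i(A,p).
\]
Agent $i$ demands $A$ at $p$ if $U_i(A,p)=V_i(p)$.

An allocation is a set $\mu\subseteq G$. It gives agent $i$ the bundle $\mu_i=\mu\cap G_i$ and generates the surplus $u(\mu)=\sum_i u_i(\mu_i)$. Let $W(G)$ be the largest surplus, and call $\mu$ \textbf{optimal} if $u(\mu)=W(G)$. Put
\[
\Delta_e=W(G)-W(G_{-e})\geq 0.
\]
The link $e$ is \textbf{essential} if it belongs to every optimal allocation, or equivalently, if $\Delta_e>0$.

\subsection{Equilibrium and stable outcome}\label{sec:stable}

\begin{definition}
An outcome $(\mu,p)$ is a (competitive) \textbf{equilibrium} if every agent $i$ demands $\mu_i$ at $p$.
\end{definition}

Let $P$ be the set of equilibrium price vectors, and let $F(p)=\sum_iV_i(p)$. We write $P_{-e}$ and $F_{-e}$ for the same objects in $(G_{-e},u)$. Since payments cancel, $F(p)\geq u(\mu)$ for all $\mu$ and $p$, with equality exactly when $(\mu,p)$ is an equilibrium. This gives the following standard fact.

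\begin{lemma}\label{lem:duality}
If $P\neq\emptyset$, then $\min F=W(G)$, and $(\mu,p)$ is an equilibrium if and only if $\mu$ is optimal and $p$ minimizes $F$. In particular, for any optimal $\mu$, the set $P$ is the polyhedron of prices at which every agent $i$ demands $\mu_i$.
\end{lemma}

A \textbf{matching market} $(G,v)$ consists of a network without parallel links, not necessarily bipartite, and a surplus $v_{ij}\geq0$ on each link. It is the special case in which all agents have unit capacity and $u_i(\{ij\})=v_{ij}/2$. The markets of \cite{RongTang26} are the bipartite matching markets. A matching $\mu$ and a payoff vector $x$ form a \textbf{stable} outcome if
\[
x\geq0,\qquad x_i+x_j\geq v_{ij}\quad\text{for all }ij\in G,\qquad \sum_{k\in N}x_k=\sum_{ij\in\mu}v_{ij}.
\]
These conditions force $x_i+x_j=v_{ij}$ on matched links and $x_k=0$ for unmatched agents. The stable payoff vectors form the core of the market.

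In a matching market, equilibrium and stability are equivalent. If $(\mu,p)$ is an equilibrium, then $x_i=V_i(p)$ satisfies the three conditions. Conversely, given a stable $(\mu,x)$, let $i$ pay $(x_j-x_i)/2$ on the link $ij$. Her utility from that link is then $(v_{ij}+x_i-x_j)/2\leq x_i$, with equality if $ij\in\mu$. Hence these prices support $\mu$ as an equilibrium with payoffs $x$.

We use two results of \cite{ShapleyShubik72} on bipartite matching markets. First, stable outcomes exist. Second, the stable payoff vectors form a lattice under the operations that take the coordinatewise maximum on one side and the coordinatewise minimum on the other. In particular, for each side, some stable payoff vector is best for all agents on that side and worst for all agents on the other.

\subsection{Two-link improvement}\label{sec:twolink}

\begin{definition}
A valuation $u_i$ has the \textbf{two-link improvement property} if, whenever a feasible bundle $A$ is not demanded at $p$, there is a bundle $B$ with $|A\triangle B|\leq2$ and $U_i(B,p)>U_i(A,p)$.\footnote{Up to sign, these are the valuated $\Delta$-matroids of \cite{CCLV25}, which are defined by requiring each edge of the induced subdivision of the cube to change at most two coordinates; see also \cite{Iwamasa26}. We do not use that description.}
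\end{definition}

The property holds for every agent with unit capacity, and for every valuation of an agent with at most two links. Thus it allows some complementarity.

It also holds under substitutability. Suppose each link is a trade with a designated buyer and seller. An agent's valuation is \textbf{fully substitutable} if and only if it has the single improvement property: a feasible bundle that is not demanded can be improved by acquiring at most one object and giving up at most one object (\citealp{HKNOW19}). Here, acquiring an object means adding a purchase or cancelling a sale, and giving one up means the reverse. For an agent who only buys, this is the gross substitutes condition of \cite{KelsoCrawford82}; see \cite{GulStacchetti99}.

Both improvement properties are preserved when a link $e$ is removed, or when all bundles containing $e$ are declared infeasible. To see this, take a feasible $A\not\ni e$ that is beaten by another bundle without $e$. Raise $p_{ie}$ until every bundle containing $e$ is worse than $A$, and apply the property of the original valuation.

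\section{Credible bargaining solution}\label{sec:CBS}

\subsection{Definition}

Let $e$ be a link of an optimal allocation, with ends $i$ and $j$, and let $q$ be a price vector of $(G_{-e},u)$. For $k\in\{i,j\}$, define
\begin{align*}
d_k(q)&=\max_{A\subseteq G_k\setminus\{e\}}U_k(A,q),\\
w_k(q)&=\max_{A\subseteq G_k\setminus\{e\}}\Big[u_k(A\cup\{e\})-\sum_{f\in A}q_{kf}\Big]-d_k(q).
\end{align*}
We suppress the dependence on $e$. Here $d_k(q)$ is $k$'s outside option and $w_k(q)$ is her willingness to pay for $e$. Both are finite, continuous, and piecewise affine in $q$. The outside options are \textbf{credible} if $q\in P_{-e}$.

If $i$ pays $a$ for the link, the two agents gain $w_i(q)-a$ and $w_j(q)+a$ over their outside options. The Nash bargaining solution (\citealp{Nash50}) equalizes these gains, so $i$ pays
\[
\pi_i(q)=\tfrac12\big(w_i(q)-w_j(q)\big).
\]

\begin{definition}\label{def:CBS}
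An equilibrium $(\mu,p)$ is a \textbf{credible bargaining solution} if the price of every $e\in\mu$ is \textbf{justifiable}, meaning that $p_{ie}=\pi_i(q)$ for some $q\in P_{-e}$, where $i$ is either end of $e$.
\end{definition}

In a matching market, $w_k=v_{ij}/2-d_k$ and $x_k=v_{ij}/2-p_{ke}$ for each end $k$ of a matched link $e=ij$. Justifiability then reads
\begin{equation}\label{eq:NBS}
x_i=d_i+\tfrac12(v_{ij}-d_i-d_j),
\end{equation}
where $d_i$ and $d_j$ are payoffs in one stable outcome of $(G_{-ij},v)$. This is exactly the definition of \cite{RongTang26}. In matching markets we write solutions as $(\mu,x)$ and call $x$ a credible payoff vector.

\subsection{Illustrative examples}

\begin{example}\label{ex:triangle}
Consider a triangle with $v_{12}=6$, $v_{13}=3$, and $v_{23}=1$. The optimal matching is $\{12\}$, and the stable payoff vectors are $(x_1,6-x_1,0)$ with $3\leq x_1\leq5$. Without the link $12$, they are $(s,0,3-s)$ with $0\leq s\leq2$. By \eqref{eq:NBS}, the credible payoff vectors are those with $3\leq x_1\leq4$.
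\end{example}

\begin{example}\label{ex:paw}
Let $G=\{12,13,23,34\}$, with unit surpluses. The matching $\{12,34\}$ is stable when everyone receives $1/2$. Removing the essential link $34$ leaves a triangle, in which stability would require total payoffs of at least $3/2$ from a surplus of $1$. Agents $3$ and $4$ have no credible outside options, so there is no credible bargaining solution.
\end{example}

\begin{example}\label{ex:complements}
A buyer is linked to $n$ sellers with zero costs. She values the set of all $n$ objects at $1$ and every other set at $0$. Equilibrium prices are nonnegative and sum to at most $1$. Once a link is removed, all remaining equilibrium prices are zero, so the buyer is willing to pay $1$ for the missing object. The only justifiable price on each link is therefore $1/2$. A credible bargaining solution exists if and only if $n\leq2$.
\end{example}

Our results show that the last two examples exhibit the only two reasons for nonexistence.

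\subsection{Discussion on total payoffs}

When agents hold several links, \eqref{eq:NBS} has another possible extension. One could require the two ends of each used link to gain equally in \emph{total} payoff, relative to some equilibrium of the submarket. This attributes to one negotiation all the price changes on an agent's other links. It can be impossible to satisfy even if only one agent has capacity two.

To see this, let sellers $s_1,\dots,s_4$ each have one object, which costs $0$ and is worth $1$ to any linked buyer. Buyer $b_1$ can buy up to two objects from $s_1,s_2,s_3$. Buyer $b_2$ can buy one from $s_2,s_3,s_4$, and buyer $b_3$ can buy only from $s_4$. The two optimal allocations use $b_1s_1$ and $b_3s_4$, and divide $s_2,s_3$ between $b_1$ and $b_2$.

Let $z_k$ be the equilibrium payoff of $s_k$; no price on her links exceeds $z_k$. The choices of $b_1$ and $b_2$ in the two optimal allocations give $z_1\leq z_3$ and $z_2,z_3\leq z_4$. Without $b_3s_4$, both of its ends are idle in some optimal allocation and earn $0$. Equal gains thus require $z_4=1/2$, so $s_1$ earns at most $1/2$ and $b_1$ earns at least $1$.

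Without $b_1s_1$, it is optimal to give $s_2$ and $s_3$ to $b_1$ and leave $b_2$ idle. Both sellers then earn at least $1$, so $b_1$ and $s_1$ both earn $0$. Equal gains would require $b_1$ and $s_1$ to have the same payoff in the full market, a contradiction. Under Definition \ref{def:CBS}, this market has a solution by Corollary \ref{cor:existence} below.

\section{Results}\label{sec:results}

\subsection{General results}

Our first lemma holds for all valuations. It extends Lemma 1 and Proposition 2 of \cite{RongTang26}: the gain from agreement is nonnegative, and only essential links need to be checked.

\begin{lemma}\label{lem:basic}
Let $(\mu,p)$ be an equilibrium, and let $e\in\mu$ have ends $i$ and $j$.
\begin{enumerate}
\item[(i)] For every $q\in P_{-e}$, we have $w_i(q)+w_j(q)\geq\Delta_e$.
\item[(ii)] If $e$ is not essential, then its price is justifiable.
\end{enumerate}
\end{lemma}

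\begin{proof}
(i) The number $F_{-e}(q)+w_i(q)+w_j(q)$ is the sum of all agents' maximal utilities at $q$ when $i$ and $j$ must hold $e$ and pay nothing for it. Each agent $k$ can choose $\mu_k$, so this sum is at least $u(\mu)=W(G)$. By Lemma \ref{lem:duality}, $F_{-e}(q)=W(G_{-e})$.

(ii) Take an optimal $\mu'$ with $e\notin\mu'$, and let $q$ be the restriction of $p$ to $G_{-e}$. By Lemma \ref{lem:duality}, $(\mu',p)$ is an equilibrium, so $q\in P_{-e}$. At $p$, each $k\in\{i,j\}$ demands both a bundle with $e$ and a bundle without it. Hence $w_k(q)=p_{ke}$, and $\pi_i(q)=p_{ie}$.
\end{proof}

Call a polyhedron in $\mathbb{R}^n$ \textbf{octagonal} if it is defined by finitely many inequalities $\sigma z_r+\tau z_s\leq b$ with $\sigma,\tau\in\{-1,0,1\}$. Call a convex function $\Phi:\mathbb{R}^n\to\mathbb{R}\cup\{+\infty\}$ \textbf{admissible} if the set where it is finite is a finite union of octagonal polyhedra, on each of which $\Phi$ agrees with an affine function whose slope is an integer vector.

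If all valuations have the two-link improvement property, then $F$ is admissible. Indeed, fix a feasible bundle $A_k$ for each agent. The prices at which all these bundles are demanded are described by the inequalities $U_k(A_k,p)\geq U_k(B,p)$ for feasible $B$ with $|A_k\triangle B|\leq2$. They form an octagonal polyhedron, on which $F=\sum_kU_k(A_k,\cdot)$, and these polyhedra cover $\mathbb{R}^G$. For the same reason, $P$ is octagonal when it is nonempty.

The next lemma is our main tool. Its proof uses the decomposition of a vector into signed level sets, a standard device in discrete convex analysis (see \citealp{Qi88}; \citealp{Murota03}).

\begin{lemma}\label{lem:tilt}
Let $\Phi$ be admissible and attain a finite minimum, and let $M$ be its set of minimizers. If $\sum_r|c_r|\leq1$, then
\[
\inf_{z}\big(\Phi(z)+c\cdot z\big)=\min\Phi+\inf_{z\in M}c\cdot z.
\]
The infimum on the right is attained whenever it is finite.
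\end{lemma}

\begin{proof}
The inequality $\leq$ is clear, so assume that the right side is finite. Since $M$ is a finite union of polyhedra, some $z^*$ minimizes $c\cdot z$ over $M$. Suppose that $\Phi(z)+c\cdot z$ is strictly smaller at some point $z^*+h$ than at $z^*$. By convexity, it is strictly smaller at $z^*+th$ for all $t\in(0,1]$.

One of the octagonal pieces, say $C$, contains such points for arbitrarily small $t$. Since $C$ is closed, it also contains $z^*$. If $g$ is the integer slope of $\Phi$ on $C$, then $(g+c)\cdot h<0$.

For $\theta>0$, let $\psi_\theta(t)$ be the sign of $t$ if $|t|>\theta$, and $0$ otherwise. Define $h^\theta\in\{-1,0,1\}^n$ by $h^\theta_r=\psi_\theta(h_r)$. Because $h=\int_0^\infty h^\theta\,d\theta$, we can fix $\theta$ with
\begin{equation}\label{eq:descent}
(g+c)\cdot h^\theta<0.
\end{equation}

Consider a defining inequality $\sigma z_r+\tau z_s\leq b$ of $C$ that binds at $z^*$. It implies $\sigma h_r\leq-\tau h_s$. Since $\psi_\theta$ is odd and nondecreasing, also $\sigma h^\theta_r\leq-\tau h^\theta_s$. Therefore $z^*+th^\theta\in C$ for small $t>0$.

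As $z^*$ minimizes $\Phi$, the number $g\cdot h^\theta$ is a nonnegative integer. By \eqref{eq:descent}, it is less than $-c\cdot h^\theta\leq1$, so it is zero. Thus $z^*+th^\theta\in M$ for small $t>0$, while $c\cdot h^\theta<0$. This contradicts the choice of $z^*$.
\end{proof}

We can now connect a market with its submarket. For an end $i$ of $e$, let
\[
\underline p_{ie}=\inf_{p\in P}p_{ie},\qquad \underline w_i=\inf_{q\in P_{-e}}w_i(q).
\]

\begin{proposition}\label{prop:shift}
Suppose all valuations have the two-link improvement property. Let $e$ be essential, and suppose $P$ and $P_{-e}$ are nonempty. Then, for each end $i$ of $e$,
\[
\underline w_i=\underline p_{ie}+\Delta_e.
\]
Either both infima equal $-\infty$, or both are attained.
\end{proposition}

\begin{proof}
Let $j$ be the other end. Write a price vector as $(q,a)$, where $a=p_{ie}$ and $q$ lists the other prices. With $t^+=\max\{t,0\}$, we have
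\[
F(q,a)=F_{-e}(q)+(w_i(q)-a)^++(w_j(q)+a)^+.
\]
Define also
\[
K(q,a)=F_{-e}(q)+(w_i(q)-a)^+.
\]
This is the sum of the agents' maximal utilities when $j$'s bundles containing $e$ are declared infeasible. By Subsection \ref{sec:twolink}, the modified valuation keeps the two-link improvement property. So $K$ is admissible, as is $F$.

The minimum of $F$ is $W(G)$, and its set of minimizers is $P$. The minimum of $K$ is $W(G_{-e})$, and its set of minimizers is $\{(q,a):q\in P_{-e},\ a\geq w_i(q)\}$. Next,
\begin{align*}
F(q,a)+a&=F_{-e}(q)+\max\{w_i(q),a\}+(w_j(q)+a)^+,\\
K(q,a)+a&=F_{-e}(q)+\max\{w_i(q),a\}.
\end{align*}
For fixed $q$, both expressions have the minimum $F_{-e}(q)+w_i(q)$, reached at all sufficiently negative $a$. Apply Lemma \ref{lem:tilt} to $F$ and to $K$, with the linear function $a$. We obtain
\[
W(G)+\underline p_{ie}=\inf_q\big(F_{-e}(q)+w_i(q)\big)=W(G_{-e})+\underline w_i.
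\]
The same lemma gives attainment.
\end{proof}

\subsection{Existence}

The \textbf{midpoint} of a nonempty bounded polyhedron is the vector whose every coordinate is the average of that coordinate's maximum and minimum over the polyhedron.

\begin{theorem}\label{thm:existence}
Suppose all valuations have the two-link improvement property. A credible bargaining solution exists if and only if
\begin{equation}\label{eq:condition}
P\neq\emptyset\quad\text{and}\quad P_{-e}\neq\emptyset\ \text{ for every essential link }e.
\end{equation}
In that case, let $\mu$ be any optimal allocation. For all sufficiently large $L$, the midpoint $m^L$ of $P^L=P\cap[-L,L]^G$ makes $(\mu,m^L)$ a credible bargaining solution. In particular, if $P$ is bounded, the midpoint of $P$ does so.
\end{theorem}

The idea is that Proposition \ref{prop:shift} adds the same amount $\Delta_e$ at both ends of a link, and Nash bargaining depends only on the difference between the two ends.

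\begin{proof}[Proof of Theorem \ref{thm:existence}]
Condition \eqref{eq:condition} is necessary because every equilibrium uses every essential link. Now assume \eqref{eq:condition}, and take $L$ large enough that $P^L\neq\emptyset$.

We first check that $m^L\in P^L$.\footnote{This observation is familiar from linear systems with two variables per inequality; cf. \cite{CohenMegiddo94}.} The polyhedron $P^L$ is octagonal. Let $\sigma z_r+\tau z_s\leq b$ be one of its defining inequalities. Evaluating it at a maximizer of $\sigma z_r$ and at a maximizer of $\tau z_s$ gives
\[
\max\sigma z_r+\min\tau z_s\leq b,\qquad \min\sigma z_r+\max\tau z_s\leq b,
\]
where all extrema are over $P^L$. The average of these inequalities says that $m^L$ satisfies the constraint. Hence $(\mu,m^L)$ is an equilibrium.

By Lemma \ref{lem:basic}(ii), it remains to justify the price of each essential link $e$. Let $i$ and $j$ be its ends. For $k\in\{i,j\}$, put $a^L_k=\min_{p\in P^L}p_{ke}$. Then
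\[
m^L_{ie}=\tfrac12(a^L_i-a^L_j).
\]
As $L$ grows, $a^L_k$ decreases to $\underline p_{ke}$, and it eventually equals this limit if the limit is finite. By Proposition \ref{prop:shift}, there is $q^i\in P_{-e}$, depending on $L$, with
\begin{equation}\label{eq:upper}
w_i(q^i)\leq a^L_i+\Delta_e.
\end{equation}
We claim that for large $L$,
\begin{equation}\label{eq:lower}
w_j(q^i)\geq a^L_j+\Delta_e.
\end{equation}

\textbf{Case I.} $\underline p_{je}$ is finite. For large $L$, Proposition \ref{prop:shift} gives $a^L_j+\Delta_e=\underline w_j\leq w_j(q^i)$.

\textbf{Case II.} $\underline p_{je}=-\infty$. For large $L$, we have $a^L_i+a^L_j\leq-\Delta_e$. Lemma \ref{lem:basic}(i) and \eqref{eq:upper} then give
\[
w_j(q^i)\geq\Delta_e-w_i(q^i)\geq-a^L_i\geq a^L_j+\Delta_e.
\]

Subtracting \eqref{eq:lower} from \eqref{eq:upper} yields $\pi_i(q^i)\leq m^L_{ie}$. Exchanging $i$ and $j$ gives $q^j\in P_{-e}$ with $\pi_i(q^j)\geq m^L_{ie}$. Since $P_{-e}$ is convex and $\pi_i$ is continuous, some $q\in P_{-e}$ has $\pi_i(q)=m^L_{ie}$. There are finitely many links, so every sufficiently large $L$ works for all of them.
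\end{proof}

\begin{corollary}\label{cor:existence}
\begin{enumerate}
\item[(i)] Every trading network with fully substitutable valuations has a credible bargaining solution.
\item[(ii)] A matching market has a credible bargaining solution if and only if $(G,v)$, and $(G_{-ij},v)$ for every essential link $ij$, have stable outcomes. In that case, giving every agent the average of her highest and lowest stable payoffs yields a credible payoff vector.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem 1 of \cite{HKNOW13}, every trading network with fully substitutable valuations has an equilibrium. Full substitutability survives the removal of a link, so \eqref{eq:condition} holds.

(ii) The criterion is \eqref{eq:condition}, restated through Subsection \ref{sec:stable}. The set $P$ is bounded, since $p_{ie}\leq V_j(p)\leq W(G)$ for $e=ij$ and $p\in P$. Fix an optimal matching. A matched agent's payoff is an affine function of the price of her link, and an unmatched agent always receives zero. So the midpoint of $P$ gives the stated payoffs.
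\end{proof}

Theorem 1 of \cite{RongTang26} is the bipartite case of part (ii).

\subsection{Maximal domain}

We now show that the assumption on valuations cannot be weakened, even for a single agent. We work on trees, where equilibria always exist, so that any failure is due to bargaining. The following fact is standard.

\begin{lemma}\label{lem:forest}
If $G$ is a forest, then $(G,u)$ has an equilibrium for all valuations.
\end{lemma}

\begin{proof}
We use induction on the number of links; the case of no links is trivial. Let $k$ be an agent with a single link $e$, and let $l$ be its other end. If $u_k(\{e\})=-\infty$, take an equilibrium of $(G_{-e},u)$ and make $p_{le}$ large.

Otherwise set $p_{ke}=u_k(\{e\})$, so that $k$ is indifferent about $e$. On $G_{-e}$, give $l$ the valuation
\[
S\mapsto\max\{u_l(S),\ u_l(S\cup\{e\})+u_k(\{e\})\},
\]
less its value at $\emptyset$. Take an equilibrium of this smaller market, and add $e$ if the second term attains the maximum at $l$'s bundle. The result is an equilibrium of $(G,u)$.
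\end{proof}

\begin{theorem}\label{thm:domain}
Let $u_0$ be a valuation on a finite set $E$ of links. The following are equivalent:
\begin{enumerate}
\item[(i)] $u_0$ has the two-link improvement property;
\item[(ii)] there is a credible bargaining solution in every market on a tree in which agent $0$ has links $E$ and valuation $u_0$, and all other agents have unit capacity.
\end{enumerate}
\end{theorem}

The proof finds a copy of Example \ref{ex:complements} inside any valuation that violates (i).

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Theorem \ref{thm:existence} and Lemma \ref{lem:forest} show that (i) implies (ii). Suppose (i) fails at a feasible bundle $A$ and a vector $t^0\in\mathbb{R}^E$ of payments by agent $0$. For feasible $S\neq A$, let $g_S=U_0(A,t^0)-U_0(S,t^0)$. Some $g_S$ is negative, while $g_S\geq0$ whenever $|A\triangle S|\leq2$.

Lower the payments on $A$ by $\lambda$ and raise the others by $\lambda$. The smallest advantage of $A$ over another feasible bundle becomes
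\[
\varepsilon(\lambda)=\min_{S}\big(g_S+\lambda|A\triangle S|\big).
\]
This function is continuous, strictly increasing, unbounded, and negative at $0$. Choose $\lambda$ slightly above its root, so that $0<\varepsilon(\lambda)<\lambda$. The minimum cannot then be attained by a bundle with $|A\triangle S|\leq2$. We have thus found payments $t$, a number $\varepsilon>0$, and a feasible $B$ with $|A\triangle B|\geq3$ such that
\begin{equation}\label{eq:gap}
U_0(A,t)-U_0(S,t)\geq\varepsilon\quad\text{for all }S\neq A,\ \text{with equality at }S=B.
\end{equation}

Build a tree by placing a new agent $s_e$ at the other end of each $e\in E$.
\begin{itemize}
\item If $e\notin B\setminus A$, then $s_e$ has no other link and values $\{e\}$ at $-t_e$.
\item If $e\in B\setminus A$, then $s_e$ has a second link $e'$, to a new agent $b_e$. Agent $s_e$ has unit capacity and values $\{e\}$ at $\varepsilon-t_e$ and $\{e'\}$ at $0$. Agent $b_e$ values $\{e'\}$ at $\varepsilon$.
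\end{itemize}
An allocation with feasible bundles that gives $S$ to agent $0$ has surplus
\[
U_0(S,t)+\varepsilon\cdot\big|\{e\in B\setminus A: s_e\text{ trades}\}\big|.
\]
By \eqref{eq:gap}, the allocation $\mu=A\cup\{e':e\in B\setminus A\}$ beats every other allocation by at least $\varepsilon$. Hence $\Delta_f\geq\varepsilon$ for all $f\in\mu$.

Suppose there is a credible bargaining solution; it must have the form $(\mu,p)$. By Lemma \ref{lem:basic}(i), each end $k$ of a link $f\in\mu$ has $w_k(q)-p_{kf}\geq\varepsilon/2$ at the justifying prices $q$. If $f$ is her only link, then $w_k(q)=u_k(\{f\})$, so her payoff is at least $\varepsilon/2$.

For $e\in A\setminus B$, apply this to $s_e$ to get $p_{0e}\geq t_e+\varepsilon/2$. For $e\in B\setminus A$, apply it to $b_e$. Then $s_e$ earns at most $\varepsilon/2$. She does not prefer $\{e\}$, so $\varepsilon-t_e+p_{0e}\leq\varepsilon/2$, that is, $p_{0e}\leq t_e-\varepsilon/2$. Together with \eqref{eq:gap}, these bounds give
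\[
U_0(A,p)-U_0(B,p)\leq\varepsilon-\frac{\varepsilon}{2}|A\triangle B|<0.
\]
Agent $0$ does not demand $A$, which is a contradiction.
\end{proof}

\subsection{Characterization}

We first describe the solution set on the whole domain. For an essential link $e$ with an end $i$, let
\[
h_{ie}=\sup_{q\in P_{-e}}\pi_i(q).
\]

\begin{proposition}\label{prop:polyhedron}
Suppose all valuations have the two-link improvement property and \eqref{eq:condition} holds. Then $(\mu,p)$ is a credible bargaining solution if and only if $\mu$ is optimal and $p$ belongs to the nonempty octagonal polyhedron
\[
\{p\in P:\ p_{ie}\leq h_{ie}\text{ for each end $i$ of each essential link $e$}\}.
\]
Each $h_{ie}\in\mathbb{R}\cup\{+\infty\}$ is the largest of the values of at most $|G_i|$ linear programs over an octagonal polyhedron.
\end{proposition}

\begin{proof}
The set $\pi_i(P_{-e})$ is an interval by continuity. It is closed, since it is a finite union of affine images of polyhedra. As $\pi_j=-\pi_i$, its endpoints are $-h_{je}$ and $h_{ie}$. The first claim now follows from Lemmas \ref{lem:duality} and \ref{lem:basic}(ii) and Theorem \ref{thm:existence}.

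For the second claim, let $A$ be $i$'s bundle in an optimal allocation of $(G_{-e},u)$. Consider the sets $S\subseteq G_i\setminus\{e\}$ with $|S\triangle A|\leq1$ and $S\cup\{e\}$ feasible. There are at most $|G_i|$ of them. Put
\[
\ell_S(q)=u_i(S\cup\{e\})-\sum_{f\in S}q_{if}-U_i(A,q).
\]
Fix $q\in P_{-e}$ and offer $e$ to $i$ for the payment $a$. She still demands $A$ if and only if $a\geq w_i(q)$. By two-link improvement, this holds if and only if $a\geq\ell_S(q)$ for all these $S$. Hence $w_i=\max_S\ell_S$ on $P_{-e}$, and
\[
2h_{ie}=\max_S\ \sup\{\ell_S(q)-b:\ q\in P_{-e},\ b\geq w_j(q)\}.
\]
The same representation of $w_j$ shows that the constraints define an octagonal polyhedron.
\end{proof}

In matching markets the bounds have a closed form. For a matching market $(H,v)$ and a vector $b\geq0$ of capacities, let $W^*(H,b)$ be the value of an optimal fractional matching:
\begin{align*}
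W^*(H,b)&=\max\Big\{\sum_{e\in H}v_ez_e:\ z\geq0,\ \sum_{e\in H_k}z_e\leq b_k\text{ for all }k\Big\}\\
&=\min\big\{b\cdot y:\ y\geq0,\ y_k+y_l\geq v_{kl}\text{ for all }kl\in H\big\}.
\end{align*}
The second line is linear programming duality. Let $\mathbf 1$ be the vector of ones and $\chi_k$ the $k$th unit vector. By the definition of stability, $(H,v)$ has a stable outcome if and only if $W^*(H,\mathbf 1)=W(H)$. In that case, its stable payoff vectors are the minimizers in the second line for $b=\mathbf 1$.

Each agent lies on at most one essential link. For each end $i$ of an essential link $ij$, define her \textbf{floor} by
\begin{equation}\label{eq:floor}
r_i=\frac{v_{ij}}2+W^*\big(G_{-ij},\ \mathbf 1+\tfrac12\chi_i-\tfrac12\chi_j\big)-W(G_{-ij}).
\end{equation}
This is half of the link's surplus, plus the change in the submarket's value when half a unit of capacity moves from $j$ to $i$. The \textbf{augmented market} $\hat G$ is obtained from $G$ by giving each such agent $i$ a new partner, linked only to her, with surplus $r_i$.

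\begin{theorem}\label{thm:char}
Let $(G,v)$ be a matching market that satisfies \eqref{eq:condition}, as every bipartite matching market does.
\begin{enumerate}
\item[(i)] An outcome $(\mu,x)$ is a credible bargaining solution if and only if it is stable and $x_i\geq r_i$ for each end $i$ of each essential link.
\item[(ii)] The floors are nonnegative, and $W(\hat G)=W(G)$. The stable payoff vectors of $\hat G$ are exactly the credible payoff vectors of $G$, extended by zero for the new agents.
\item[(iii)] If $G$ is bipartite, then
\[
r_i=\tfrac12\big[v_{ij}+W(G_{-ij}^{+i})+W(G_{-j})-2W(G_{-ij})\big],
\]
where $G_{-ij}^{+i}$ adds to $G_{-ij}$ a copy of $i$ with the links and surpluses that $i$ has in $G_{-ij}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(H,v)$ have a nonempty set $S(H)$ of stable payoff vectors. Consider the function that equals $\mathbf 1\cdot y$ on $\{y\geq0:y_k+y_l\geq v_{kl}\text{ for all }kl\in H\}$ and $+\infty$ elsewhere. It is admissible, and its set of minimizers is $S(H)$. Lemma \ref{lem:tilt} gives
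\begin{equation}\label{eq:support}
\min_{y\in S(H)}c\cdot y=W^*(H,\mathbf 1+c)-W(H)\qquad\text{whenever }\sum_k|c_k|\leq1.
\end{equation}

(i) Let $ij$ be essential. By \eqref{eq:NBS}, the justifiable payoffs of $i$ are the values of $\frac12(v_{ij}+y_i-y_j)$ for $y\in S(G_{-ij})$. They form a compact interval. By \eqref{eq:support}, its lower endpoint is $r_i$ and its upper endpoint is $v_{ij}-r_j$. Since $x_i+x_j=v_{ij}$ in a stable outcome, the division is justifiable if and only if $x_i\geq r_i$ and $x_j\geq r_j$. Lemma \ref{lem:basic}(ii) covers the other matched links.

(ii) Lemma \ref{lem:basic}(i) gives $y_i+y_j\leq v_{ij}$ on $S(G_{-ij})$. So $\frac12(v_{ij}+y_i-y_j)\geq y_i\geq0$, and $r_i\geq0$.

Extend an outcome of $G$ by leaving the new agents unmatched with payoff zero. The additional stability constraints in $\hat G$ are precisely $x_i\geq r_i$. By (i), the extended outcome is stable if and only if the original one is a credible bargaining solution.

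By Theorem \ref{thm:existence}, there is such a solution. Its matching $\mu$ is therefore optimal in $\hat G$, and $W(\hat G)=W(G)$. Every stable payoff vector of $\hat G$ forms a stable outcome with this $\mu$. It thus gives zero to the new agents and extends a credible payoff vector.

(iii) Put $H=G_{-ij}$. The stable payoff vector of $H$ that is best for $j$'s side both minimizes $y_i$ and maximizes $y_j$. Hence $2r_i=v_{ij}+\min y_i-\max y_j$, with extrema over $S(H)$. In a bipartite network, the fractional matching problem with integer capacities has an integer optimum. Taking $c=\chi_i$ and $c=-\chi_j$ in \eqref{eq:support} therefore gives
\[
\min y_i=W(G_{-ij}^{+i})-W(H),\qquad \max y_j=W(H)-W(G_{-j}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:structure}
Under the assumptions of Theorem \ref{thm:char}, the following hold.
\begin{enumerate}
\item[(i)] Agent $k$'s highest credible payoff is $\hat x_k=W(G)-W^*(\hat G_{-k},\mathbf 1)$. If an optimal matching pairs her with $l$, her lowest credible payoff is $v_{kl}-\hat x_l$.
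\item[(ii)] The credible payoff vector is unique if and only if $\sum_{k\in N}\hat x_k=W(G)$.
\item[(iii)] If $G$ is bipartite, the credible payoff vectors form a compact sublattice of the stable payoff vectors. In particular, there are buyer-optimal and seller-optimal credible bargaining solutions.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use Theorem \ref{thm:char}(ii), apply \eqref{eq:support} to $\hat G$ with $c=-\chi_k$, and recall that $x_k+x_l=v_{kl}$. For (ii), every credible $x$ satisfies $x\leq\hat x$ and $\sum_kx_k=W(G)$, so the equality forces $x=\hat x$. Conversely, a unique credible vector must equal $\hat x$. For (iii), the market $\hat G$ is bipartite, so the lattice theorem of \cite{ShapleyShubik72} applies to it.
\end{proof}

\begin{example}
In the triangle of Example \ref{ex:triangle}, we have $W(G_{-12})=3$. Moving half a unit of capacity from agent $2$ to agent $1$ leaves this value unchanged. Moving it the other way lowers the value to $2$. Thus $r_1=3$ and $r_2=2$, which recovers the range $3\leq x_1\leq4$.
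\end{example}

With unit surpluses, \cite{RongTang26} observe that deleting an essential link from an optimal matching leaves an optimal matching of the submarket. Both ends then have outside option zero. So every floor equals $1/2$, and Theorem \ref{thm:char}(i) reduces to their Theorem 2.

For general rational surpluses, the essential links, condition \eqref{eq:condition}, and the floors are found by solving polynomially many maximum-weight matching problems and linear programs. In matching markets, existence, uniqueness, and the entire solution set can therefore be determined in polynomial time.

\section{Conclusion}\label{sec:concl}

Credible Nash bargaining does not depend on a market being two-sided or one-to-one. Once the relevant equilibria exist, the two-link improvement property guarantees a solution, and no larger class of valuations does. In one-to-one markets, credibility adds an explicit floor at each end of an essential link, and the resulting payoff set is itself the core of a matching market.

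We have assumed quasilinear utility, equal bargaining power, and agreements between pairs. Extending the concept to agreements among three or more parties remains open, as does finding a noncooperative bargaining game whose equilibria produce the floors in \eqref{eq:floor}.

\end{document}
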